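# A Short Proof of the Optimal Communication Bound for Pattern Matching with Edits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pattern Matching with Edits asks for the fragments of a length-$n$ text that are within edit distance $k$ of a length-$m$ pattern. Kociumaka, Nogler, and Wellnitz [CPM'26] proved that, over an alphabet $\Sigma$, these fragments and all their optimal edit sequences can be encoded in $O(n/m\cdot k\log(m|\Sigma|/k))$ bits, which is tight. We give a short, self-contained proof of this theorem. Its two main steps are a random translation of a spanning tree on a cyclic group and the choice of a minimal cover by intervals. It needs no self-edit distance, no Lempel–Ziv compression, no structure theorem for approximate occurrences, and no separate construction for small $k$.

## 1 Introduction

An instance of *Pattern Matching with Edits* [Sel80] consists of a text $T\in\Sigma^n$, a pattern $P\in\Sigma^m$, and a threshold $k$. One looks for the *$k$-error occurrences* of $P$, that is, the fragments of $T$ obtainable from $P$ by at most $k$ insertions, deletions, and substitutions. The problem has a long algorithmic history [LV89, CH02, CKW20, Koc26], which includes streaming [KPS21] and quantum [KNW24, KNW25] algorithms.

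We are concerned with how much information the answer contains. Alice sees $P$ and $T$ and sends one message, from which Bob, who sees neither string, has to produce the answer. For substitutions only, Clifford, Kociumaka, and Porat [CKP19] showed that $O(n/m\cdot k\log(m|\Sigma|/k))$ bits suffice. For edits, Kociumaka, Nogler, and Wellnitz first obtained $O(n/m\cdot k\log m\log(m|\Sigma|))$ bits [KNW24] and then refined their argument to match the bound for substitutions [KNW26].

**Our Results.** We give a new proof of the main theorem of [KNW26].

> **Main Theorem 1** ([KNW26]). For all integers $n\ge m\ge k>0$ and every alphabet $\Sigma$, there is a deterministic one-way protocol with messages of $O(n/m\cdot k\log(m|\Sigma|/k))$ bits from which Bob recovers every $k$-error occurrence of $P$ in $T$, together with the edit information of every optimal alignment of $P$ onto that occurrence.

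The proof relies on no earlier result beyond elementary properties of edit distance. Like the theorem, it concerns only the message length. We do not address the query efficiency needed for the quantum algorithms of [KNW24, KNW25].

**Our Techniques.** We keep the framework of [KNW24]. Alice sends some alignments, whose matches form a graph on the positions of $P$ and $T$. Bob learns the letter of each component that contains an edited position. He fills each remaining (*black*) component with a placeholder, as is also done in [CKP19].

The difficulty lies in choosing what to send. In [KNW26], pieces of alignments are added over $O(\log m)$ rounds, and a periodic structure has to be maintained throughout. Further letters are selected using self-edit distance [CKW23] and compressed in Lempel–Ziv fashion. For $k=o(\log m)$, a second construction is needed, based on the structure theorem of [CKW20]. We replace all of this with three steps.

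1. **Fix a black component in advance.** It suffices to handle a family of alignments that leaves a black component with at most $m/k$ vertices. Once no such component remains, only $O(k)$ letters are unknown.
2. **Take one spanning tree.** The fixed component cuts $P$ and $T$ into blocks that every alignment of the family respects. By averaging, a tree of alignments of total cost $O(k)$ connects the blocks.
3. **Send the detours.** Where an optimal alignment departs from the matches suggested by the tree, Alice sends the departing piece itself. A minimal covering family of these pieces has total cost $O(k)$.

Several ingredients have precedents. Sending only pieces of alignments is the central idea of [KNW26]. The periodic numbering of black positions, the weights on the gaps between them, and the charging of intervals with bounded overlap to these weights are adapted from [KNW24]. The doubling of subgroups in Lemma 4.1 corresponds to the gcd chains of [CKP19]. Lemma 4.5 is a form of the principle that disagreeing alignments force compressibility [KPS21, CKW23]. Our contribution is the reduction in step 1, the tree in step 2, and the direct use of detours in step 3.

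## 2 Preliminaries

**Sets and Strings.** We write $[i\,..\,j]$, $[i\,..\,j)$, and $(i\,..\,j)$ for closed, half-open, and open intervals of integers. Strings are indexed from $0$, and $X[i\,..\,j)$ and $X(i\,..\,j)$ denote the corresponding fragments of $X$. Positions of $P$ and positions of $T$ are regarded as different objects. Logarithms are binary, and all hidden constants are absolute.

**Edit Distance and Alignments.** An *alignment* of a *source* $X[x\,..\,x')$ onto a *target* $Y[y\,..\,y')$ is a lattice path from $(x,y)$ to $(x',y')$. From a point $(s,t)$, it may take

- a step $(1,0)$, which *deletes* $X[s]$;
- a step $(0,1)$, which *inserts* $Y[t]$; or
- a step $(1,1)$, which *matches* the two positions if $X[s]=Y[t]$ and is a *substitution* otherwise.

Steps other than matches are *edits*, and the positions they consume, on either side, are *edited*. The *cost* of an alignment is its number of edits. Its *edit information* lists, for each edit, the point where it occurs and the letters it consumes. Together with the endpoints, this determines the path.

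The edit distance $\delta_E$ of two strings is the least cost of an alignment between them, and alignments of this cost are *optimal*. We use three standard facts: $\delta_E$ is a metric; a contiguous part of an optimal alignment is optimal; and $t-s$ varies by at most $k$ over the points $(s,t)$ of an alignment of cost at most $k$.

**Pattern Matching with Edits.** Let $S_{\rm all}$ be the set of all optimal alignments of $P$ onto its $k$-error occurrences in $T$. A message *describes* a set of alignments if Bob can recover from it the endpoints and the edit information of each member. Alice's task is to describe $S_{\rm all}$.

**Short Messages.** A message is *short* if it consists of $O(k)$ letters and of $O(k)$ non-negative integers whose sum is $O(m)$. Thus it may contain $O(k)$ integers bounded by $m/k$, and $O(1)$ integers of size $O(m)$. A concatenation of $O(1)$ short messages is short.

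**Lemma 2.1.** *If $|\Sigma|\ge2$ and $k\le m$, a short message can be written in $O(k\log(m|\Sigma|/k))$ bits.*

*Proof.* Record the lengths of the two lists and pad them. For a constant $c$, we then have exactly $ck$ letters and exactly $ck$ integers with sum at most $cm$. The number of possibilities is
$$|\Sigma|^{ck}\binom{cm+ck}{ck}\le(2e\cdot m|\Sigma|/k)^{ck},$$
and $m|\Sigma|/k\ge2$. ∎

The *script* of an alignment of cost $c$ consists of $c$, the types and letters of its edits in order, and the lengths of the $c+1$ (possibly empty) runs of matches around them. A script and a starting point describe an alignment. The scripts of $O(k)$ alignments with $O(k)$ edits and $O(m)$ matches in total form a short message.

## 3 Upper Bound: Proof Overview

In this section, we reduce the problem for a short text to Proposition 3.6, which is proved in Section 4. Until the proof of Main Theorem 1 in Section 4.5, we work under the following assumption, which allows $n<m$.

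> **(⋆)** We have $k\le m/8$ and $n\le5m/4$. Moreover, $S_{\rm all}$ contains an alignment $\mathcal X_{\rm pref}$ onto a prefix of $T$ and an alignment $\mathcal X_{\rm suf}$ onto a suffix of $T$.

The target of $\mathcal X_{\rm pref}$ has length at least $m-k\ge7m/8$. The target of $\mathcal X_{\rm suf}$ starts no later than $n-m+k\le3m/8$. In particular, the two targets cover $T$.

### 3.1 Recap: The Inference Graph

We use the graph of [KNW24] in a slightly modified form.

**Definition 3.1.** Let $L$ be a set of alignments whose sources and targets are fragments of $P$ or $T$. The vertices of the *inference graph* $\mathbf G_L$ are the positions of $P$ and $T$. Two positions are adjacent if a member of $L$ matches them. A component, and each position in it, is *red* if the component contains a position edited by a member of $L$. Otherwise, it is *black*.

All positions in a component hold the same letter. A description of $L$ therefore gives Bob the graph, its colors, and the letter at every red position.

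**Observation 3.2.** *Let $U$ be a union of black components of $\mathbf G_L$, and let $\mathcal X\in L$. The source and the target of $\mathcal X$ contain equally many positions of $U$, and $\mathcal X$ matches them in left-to-right order.*

*Proof.* None of these positions is edited, so each is matched, and its partner lies in $U$. Matches do not cross. ∎

**Definition 3.3.** A set $L$ *explains* a set $S\subseteq S_{\rm all}$ if no member of $S$ edits a black position of $\mathbf G_L$ or matches such a position with one outside its component.

If $L$ explains $S$, so does every superset of $L$. In particular, $L\cup\{\mathcal Y\}$ explains $S\cup\{\mathcal Y\}$ for every $\mathcal Y\in S_{\rm all}$.

**Lemma 3.4.** *If $L$ explains $S_{\rm all}$, then a description of $L$ also describes $S_{\rm all}$.*

*Proof.* Bob forms strings $P^\#$ and $T^\#$ by writing the true letter at every red position and a separate new symbol on each black component. He outputs the answer for $(P^\#,T^\#,k)$.

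Equal symbols in the new strings imply equal letters in the original ones, so no alignment becomes cheaper. By Definition 3.3, every member of $S_{\rm all}$ keeps its matches, its cost, and its edit information. Hence the two instances have the same $k$-error occurrences, at the same distances, and the members of $S_{\rm all}$ remain optimal. Conversely, an optimal alignment onto such an occurrence in the new instance costs no more in the original one, so it belongs to $S_{\rm all}$. ∎

### 3.2 Toward a Simpler Encoding

**Definition 3.5.** A set $S$ with $\{\mathcal X_{\rm pref},\mathcal X_{\rm suf}\}\subseteq S\subseteq S_{\rm all}$ is *sparse* if $\mathbf G_S$ has a black component with at most $m/k$ vertices.

The number of alignments in a sparse set is not restricted.

**Proposition 3.6.** *Every sparse set $S$ is explained by a set $L$ that Alice can describe with a short message.*

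**Corollary 3.7.** *Under (⋆), Alice can describe $S_{\rm all}$ with a short message.*

*Proof.* Alice tells Bob whether $S_{\rm all}$ is sparse. If it is, Proposition 3.6 and Lemma 3.4 apply.

Otherwise, she starts from $\{\mathcal X_{\rm pref},\mathcal X_{\rm suf}\}$, adds members of $S_{\rm all}$ one at a time, and stops at the first set $S'$ that is not sparse. If $S'$ is the initial set, let $L'=S'$. If not, then $S'=S\cup\{\mathcal Y\}$ for a sparse set $S$. In that case, let $L'=L\cup\{\mathcal Y\}$, where $L$ is given by Proposition 3.6. Either way, $L'$ explains $S'$ and is described by a short message.

By Definition 3.3, each black component of $\mathbf G_{L'}$ is a union of black components of $\mathbf G_{S'}$, so it has more than $m/k$ vertices. Thus $\mathbf G_{L'}$ has at most $(m+n)k/m<3k$ black components. Alice describes $L'$ and appends the letters of these components, ordered by their first positions. Bob then knows all of $P$ and $T$. ∎

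## 4 Full Proof

### 4.1 A Light Spanning Tree with a Short Description

We begin with a lemma that does not involve strings. For a set $F$ of edges, write $d(F)=\sum_{\{x,y\}\in F}d(x,y)$.

**Lemma 4.1.** *Let $p,K$ be positive integers, let $I$ generate the group $\mathbb Z_p$, and let $d$ be an integer-valued pseudometric on $\mathbb Z_p$ such that*
$$\sum_{x\in\mathbb Z_p}d(x,x+i)\le K\qquad\text{for every }i\in I.$$
*Then there is a tree $F$ with vertex set $\mathbb Z_p$ and $d(F)\le2K$ that can be reconstructed from $O(K)$ integers in $[0\,..\,p]$ alone.*

*Proof.* We may assume that $I$ is an inclusion-minimal generating set. Choose $J\subseteq I$ of size $\min(|I|,K)$, and let $H$ be the subgroup generated by $I\setminus J$. If $J=I$, then $H=\{0\}$. Otherwise, adjoin the $K$ elements of $J$ to $H$ one at a time. By minimality, each one at least doubles the subgroup, so $|H|\le p/2^K\le p/(2K)$. In both cases, $|H|-1<p/(2K)$.

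Let $F_0$ be a spanning tree of $H$ with edges of the form $\{x,x+i\}$ for $i\in I\setminus J$. Let $F_1$ be the breadth-first forest grown from the set $H$ along edges $\{x,x+i\}$ for $i\in J$, with ties broken by a fixed rule. This forest reaches all of $\mathbb Z_p$, has $p-|H|$ edges, and depends only on $p$, $H$, and $J$.

Translate $F_0$ and $F_1$ by a uniformly random $z\in\mathbb Z_p$. Each translated edge has expected weight at most $K/p$, so
$$\mathbb E\big[\,2K\cdot d(F_0+z)+d(F_1+z)\,\big]\le 2K(|H|-1)\frac Kp+(p-|H|)\frac Kp<2K.$$
Fix a $z$ for which the bracketed quantity is less than $2K$. Then $d(F_1+z)<2K$ and, by integrality, $d(F_0+z)=0$. By the triangle inequality, $d$ vanishes on all pairs in $H+z$.

Let $F$ consist of $F_1+z$ and the star on $H+z$ with center $z$. This is a tree with $d(F)<2K$. A subgroup of $\mathbb Z_p$ is determined by its order, so $F$ is determined by $p$, $|H|$, $J$, and $z$. ∎

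### 4.2 Markers and Links

From now on, fix a sparse set $S$ and a black component $C$ of $\mathbf G_S$ with $|C|\le m/k$. Call the positions in $C$ *markers*.

Each marker in $T$ is matched by $\mathcal X_{\rm pref}$ or $\mathcal X_{\rm suf}$, so $P$ contains a marker. By Observation 3.2, $T$ contains at least as many markers as $P$. Denote them by
$$u_0<\dots<u_a\ \text{ in }P\qquad\text{and}\qquad v_0<\dots<v_{a+p}\ \text{ in }T,$$
where $0\le p<m/k$. By the same observation, each $\mathcal X\in S$ has a *shift* $i\in[0\,..\,p]$ such that it matches $u_j$ with $v_{j+i}$ for all $j\in[0\,..\,a]$. The shifts of $\mathcal X_{\rm pref}$ and $\mathcal X_{\rm suf}$ are $0$ and $p$, respectively.

**Lemma 4.2.** *We have $p\le a$. If $p=0$, then $a=0$. If $p>0$, then the shifts generate $\mathbb Z_p$.*

*Proof.* If $u_0\ge m/2$, then $\mathcal X_{\rm pref}$ matches $u_0$ with a position that is at least $u_0-k\ge3m/8$. If $u_0<m/2$, then $\mathcal X_{\rm suf}$ matches $u_0$ with a position that is at most $u_0+n-m+k<7m/8$. In either case, some marker lies in both targets. The markers in these targets are $v_0,\dots,v_a$ and $v_p,\dots,v_{a+p}$, so $p\le a$.

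The component $C$ is connected, and its edges have the form $\{u_j,v_{j+i}\}$ for shifts $i$. If $p=0$, this forces $a=0$. If $p>0$, a path from $v_0$ to $v_1$ expresses $1$ as an integer combination of shifts. ∎

Suppose that $p>0$, and define the *blocks* $P_j=P(u_j\,..\,u_{j+1})$ and $T_j=T(v_j\,..\,v_{j+1})$. An alignment with shift $i$ aligns $P_j$ onto $T_{j+i}$, so
$$\sum_{j\in[0..a)}\delta_E(P_j,T_{j+i})\le k\qquad\text{for every shift }i.\tag{1}$$
Identify $\mathbb Z_p$ with $[0\,..\,p)$ and set $d(x,y)=\delta_E(P_x,P_y)$. These blocks exist because $p\le a$. For a shift $i$ and $y=(x+i)\bmod p$, the integer $x+i$ equals $y$ or $y+p$. Hence
$$d(x,y)\le\delta_E(P_x,T_{x+i})+\delta_E(P_y,T_y)+\delta_E(P_y,T_{y+p}).$$
By (1) for the shifts $i$, $0$, and $p$, the sum of the right-hand side over $x\in[0\,..\,p)$ is at most $3k$. Lemma 4.1 with $K=3k$ thus gives a tree $F$ of weight at most $6k$.

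Root $F$ at $0$. For each edge from a parent $x$ to a child $y$, define a *link*: an alignment of $P[u_x\,..\,u_{x+1})$ onto $P[u_y\,..\,u_{y+1})$ that matches $u_x$ with $u_y$ and then aligns $P_x$ onto $P_y$ optimally. If $p=0$, there are no links.

Let $L_0$ consist of $\mathcal X_{\rm pref}$, $\mathcal X_{\rm suf}$, and the links. Its total cost is at most $8k$.

**Lemma 4.3.** *A short message describes $L_0$ and specifies $u_0$.*

*Proof.* Alice sends $u_0$, $p$, and the scripts and starting points of $\mathcal X_{\rm pref}$ and $\mathcal X_{\rm suf}$. If $p>0$, she adds $|P_0|$ and the $O(k)$ integers that specify $F$. For each of the at most $6k$ links of positive cost, she also adds its child $y$ and its script. The targets of the links are disjoint, so these scripts contain at most $m$ matches in total. Since $p<m/k$, the message is short.

A link of cost zero preserves length, and the script of any other link gives the length of its target. Going down the tree, Bob thus computes $|P_0|,\dots,|P_{p-1}|$. This gives him $u_1,\dots,u_p$ and hence all the links. ∎

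### 4.3 The Periodic Structure

No member of $L_0$ edits a marker or matches it with a non-marker. Therefore, $C$ is a union of black components of $\mathbf G_{L_0}$. In Sections 4.3 and 4.4, colors refer to $\mathbf G_{L_0}$ unless stated otherwise.

Number the black positions of $P$ from left to right as $\pi_r,\dots,\pi_{r'}$, where $r\le0\le r'$ and $\pi_0=u_0$. Likewise, number the black positions of $T$ consecutively as $\tau_j$, with $\tau_0=v_0$. We call $j$ the *index* of $\pi_j$ and of $\tau_j$. The possibly empty fragments $P(\pi_j\,..\,\pi_{j+1})$ and $T(\tau_j\,..\,\tau_{j+1})$ are the *gaps* with index $j$.

**Lemma 4.4** (compare [KNW24, Lemmas 4.4 and 4.11]). *There are an integer $b\ge1$ and non-negative integers $(w_c)_{c\in\mathbb Z_b}$ with sum at most $8k$ such that the following hold.*

1. *Two black positions share a component if and only if their indices are congruent modulo $b$.*
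2. *The markers are exactly the black positions whose indices are divisible by $b$.*
3. *Any two gaps with indices congruent to $c$ modulo $b$ are at edit distance at most $w_c$.*

*Proof.* Define $g$ by $\tau_g=v_p$. By Observation 3.2, for every $j\in[r\,..\,r']$, the position $\pi_j$ is matched with $\tau_j$ by $\mathcal X_{\rm pref}$ and with $\tau_{j+g}$ by $\mathcal X_{\rm suf}$. The two targets cover $T$, so the indices in $T$ range over $[r\,..\,r'+g]$.

If $p=0$, then $g=0$, the black components are the pairs $\{\pi_j,\tau_j\}$, and $C=\{\pi_0,\tau_0\}$. Take $b=r'-r+1$. Let $w_c$ be the cost that $\mathcal X_{\rm pref}$ spends on aligning the two gaps with index congruent to $c$, or $0$ if there are no such gaps. All three claims follow.

Now let $p>0$. Since $p\le a$, the alignment $\mathcal X_{\rm pref}$ matches $u_p$ with $v_p$. Thus $u_p=\pi_g$ and $0<g\le r'$. By Observation 3.2 and the connectivity of $F$, all fragments $P[u_x\,..\,u_{x+1})$ with $x\in[0\,..\,p)$ contain the same number $b$ of black positions. Hence $g=pb$, and the link from $x$ to $y$ matches $\pi_{xb+c}$ with $\pi_{yb+c}$ for each $c\in[0\,..\,b)$.

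It follows that every edge between black positions preserves the index modulo $b$. Conversely, the following moves along edges take any black position to one of $\pi_0,\dots,\pi_{b-1}$.

- From $\tau_j$, go to $\pi_j$ if $j<r'$, and to $\pi_{j-g}$ otherwise.
- Using paths $\pi_j,\tau_{j+g},\pi_{j+g}$ in the appropriate direction, bring the index into $[0\,..\,g)$.
- Follow links to the root of $F$.

This proves claim 1. Claim 2 follows because $C$ is a union of components and $\pi_0$ is the only marker among $\pi_0,\dots,\pi_{b-1}$.

For claim 3, consider a match between black positions made by a link, or made by $\mathcal X_{\rm pref}$ or $\mathcal X_{\rm suf}$ at some $\pi_j$ with $j<r'$. It is followed by a part of the same alignment that aligns the two gaps after the matched positions. Let $w_c$ be the total cost of all such parts whose gaps have indices congruent to $c$. The parts of each alignment are disjoint, so $\sum_c w_c\le8k$.

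When the moves above start at a position followed by a gap, they never visit $\pi_{r'}$, so they use only such matches. Any two gaps with indices congruent to $c$ are therefore joined by a chain of parts counted in $w_c$. Apply the triangle inequality along a shortest such chain. ∎

The *class* of a black position is its index modulo $b$. We identify each class with the corresponding component. By claim 2, we have $u_j=\pi_{jb}$ and $v_j=\tau_{jb}$.

### 4.4 Covering the Detours

Let $\mathcal X\in S$ have shift $i$. If $\mathcal X$ matches $\pi_j$ with $\tau_{j+ib}$, we call this match an *anchor* with index $j$. An anchor joins two positions of the same class. Every marker in the source or target of $\mathcal X$ belongs to an anchor, so $\mathcal X$ has at least one anchor.

Removing the anchors splits $\mathcal X$ into an *initial* piece, *inner* pieces between consecutive anchors, and a *final* piece. For a piece $\mathcal D$, let $\operatorname{cl}(\mathcal D)\subseteq[0\,..\,b)$ be the set of classes of the black positions in its source and target. We call $\mathcal D$ a *detour* if $\operatorname{cl}(\mathcal D)\neq\varnothing$.

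The set $\operatorname{cl}(\mathcal D)$ is an interval within $[1\,..\,b)$. Indeed, if $\mathcal D$ follows an anchor with index $j$, then in both its source and its target the classes run through $j+1,j+2,\dots$ modulo $b$. They stop before reaching $0$, because $\mathcal D$ contains no marker. For an initial piece, read backward from the first anchor.

**Lemma 4.5.** *If $L$ contains $L_0$ and a detour $\mathcal D$, then all classes in $\operatorname{cl}(\mathcal D)$ are red in $\mathbf G_L$.*

*Proof.* The positions that are black in $\mathbf G_L$ form a union of classes, which we call *surviving*. Suppose that a class in $\operatorname{cl}(\mathcal D)$ survives. By Observation 3.2, both the source and the target of $\mathcal D$ contain surviving positions, and $\mathcal D$ matches the leftmost one in the source with the leftmost one in the target.

If $\mathcal D$ follows an anchor $(\pi_j,\tau_{j+ib})$, these two positions are $\pi_{j+h}$ and $\tau_{j+ib+h}$, where $h\ge1$ is least such that the class of $j+h$ survives. Their match is an anchor inside $\mathcal D$, a contradiction. If $\mathcal D$ is initial, argue in the same way with the rightmost surviving positions and the anchor after $\mathcal D$. ∎

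Now consider all detours of all members of $S$. Let $M$ be an inclusion-minimal subfamily whose intervals $\operatorname{cl}(\mathcal D)$ have the same union as those of the whole family.

**Lemma 4.6.** *Given $L_0$ and $u_0$, a short message describes $M$.*

*Proof.* Among three intervals with a common point, one is contained in the union of the other two. By minimality, each class therefore lies in $\operatorname{cl}(\mathcal D)$ for at most two detours $\mathcal D\in M$. Say that $\mathcal D$ *touches* $c\in\mathbb Z_b$ if $\operatorname{cl}(\mathcal D)$ contains $c$ or $c+1$ modulo $b$. Then
$$\text{each }c\in\mathbb Z_b\text{ is touched by at most four members of }M.\tag{2}$$

*Initial and final detours.* Consider an initial detour of an alignment with shift $i$. It contains $\pi_r$, unless the first anchor has index $r$, in which case it must contain $\tau_{r+ib-1}$. Either way, it touches $r-1$. Symmetrically, a final detour touches $r'$. By (2), $M$ has at most eight initial or final detours. Each costs at most $k$, and Alice sends their scripts and starting points.

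*Inner detours.* Let $\mathcal D\in M$ lie between the anchors $(\pi_j,\tau_{j+ib})$ and $(\pi_{j'},\tau_{j'+ib})$. Since $\mathcal D$ contains a black position but no marker, we have $2\le j'-j\le b$. Thus $\mathcal D$ touches $j,\dots,j'-1$, and these are distinct modulo $b$. Put $W(\mathcal D)=w_j+\dots+w_{j'-1}$, with subscripts modulo $b$. We claim that
$$\max(1,\operatorname{cost}(\mathcal D))\le W(\mathcal D).\tag{3}$$

To see this, align the source of $\mathcal D$ onto its target in a second way: match $\pi_h$ with $\tau_{h+ib}$ for all $h\in(j\,..\,j')$, and align corresponding gaps optimally. By Lemma 4.4, this costs at most $W(\mathcal D)$. As part of an optimal alignment, $\mathcal D$ costs no more. If $W(\mathcal D)$ were $0$, both alignments would consist only of matches and would coincide. This is impossible because $\mathcal D$ contains no anchor, so (3) holds.

By (2), the values $W(\mathcal D)$ sum to at most $4\sum_c w_c\le32k$. By (3), $M$ has at most $32k$ inner detours, with total cost at most $32k$. The source of an inner detour consists of black positions and gaps whose indices it touches. By (2) again, each position of $P$ lies in at most four of these sources, so the inner detours make at most $4m$ matches. Their scripts therefore form a short message.

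It remains to send the starting points $(\pi_j+1,\tau_{j+ib}+1)$. Alice lists the inner detours in order of $\pi_j$. She sends the first value $\pi_j$ and the successive differences, which sum to at most $m$. For each detour, she also sends the shift $i\le p<m/k$. Bob obtains $b$ and both numberings from $\mathbf G_{L_0}$ and $u_0$, so he recovers each starting point. ∎

### 4.5 Putting Everything Together

*Proof of Proposition 3.6.* Let $L=L_0\cup M$. By Lemmas 4.3 and 4.6, a short message describes $L$.

Take $\mathcal X\in S$ and a position in its source or target that belongs to no anchor of $\mathcal X$. Either this position is already red in $\mathbf G_{L_0}$, or it is a black position in a detour of $\mathcal X$. In the latter case, its class lies in $\operatorname{cl}(\mathcal D)$ for some $\mathcal D\in M$, so it is red in $\mathbf G_L$ by Lemma 4.5. Thus $\mathcal X$ meets black positions of $\mathbf G_L$ only in anchors, and each anchor is a match within a component. Hence $L$ explains $S$. ∎

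Finally, we remove (⋆) by the usual splitting of the text.

*Proof of Main Theorem 1.* If $|\Sigma|=1$, the strings are determined by $n$ and $m$, and nothing needs to be sent. So let $|\Sigma|\ge2$. If $k>m/8$, Alice sends both strings in $O(n\log|\Sigma|)$ bits, which is within the claimed bound.

Otherwise, let $q=\lceil m/8\rceil$, and group the $k$-error occurrences $T[t\,..\,t')$ by the value of $\lfloor t/q\rfloor$. There are $O(n/m)$ groups, and Alice spends one bit per group to say whether it is empty. For a non-empty group, let $T'$ be the shortest fragment of $T$ that contains all its members. Then
$$|T'|\le(q-1)+(m+k)\le5m/4,$$
and $T'$ has a $k$-error occurrence as a prefix and one as a suffix. Thus $(P,T',k)$ satisfies (⋆).

Alice sends $|T'|$, the starting position of $T'$ modulo $q$, and the message of Corollary 3.7 for $(P,T',k)$. By Lemma 2.1, this takes $O(k\log(m|\Sigma|/k))$ bits per group. Bob translates each answer to the coordinates of $T$ and outputs their union. Every occurrence in a fragment $T'$ is an occurrence in $T$, with the same optimal alignments, and every occurrence in $T$ lies in some $T'$. ∎

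## 5 Lower Bound

For completeness, we recall why the bound is tight for $|\Sigma|\ge2$, following the counting argument of [KNW26]. Fix a letter $\mathtt 0\in\Sigma$ and let $P=\mathtt 0^m$. In the text $\mathtt 0^n$, choose $\lfloor n/m\rfloor$ disjoint fragments of length $m$. Within each, choose $k$ disjoint ranges of length $\lfloor m/k\rfloor$, and change at most one letter per range.

Each chosen fragment is a $k$-error occurrence, and the edit information of any alignment of $P$ onto it reveals its contents. Different texts therefore require different messages. Each range offers $N=1+\lfloor m/k\rfloor(|\Sigma|-1)\ge2$ choices, and $N^3\ge4N\ge m|\Sigma|/k$. There are $N^{k\lfloor n/m\rfloor}$ texts, so some message has $\Omega(n/m\cdot k\log(m|\Sigma|/k))$ bits.

## References

- **[CH02]** R. Cole and R. Hariharan. Approximate string matching: A simpler faster algorithm. *SIAM Journal on Computing*, 2002.
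- **[CKP19]** R. Clifford, T. Kociumaka, and E. Porat. The streaming $k$-mismatch problem. *SODA 2019*. arXiv:1708.05223.
- **[CKW20]** P. Charalampopoulos, T. Kociumaka, and P. Wellnitz. Faster approximate pattern matching: A unified approach. *FOCS 2020*.
- **[CKW23]** A. Cassis, T. Kociumaka, and P. Wellnitz. Optimal algorithms for bounded weighted edit distance. *FOCS 2023*.
- **[KNW24]** T. Kociumaka, J. Nogler, and P. Wellnitz. On the communication complexity of approximate pattern matching. *STOC 2024*. Lemma numbers follow the full version, arXiv:2403.18812.
- **[KNW25]** T. Kociumaka, J. Nogler, and P. Wellnitz. Near-optimal-time quantum algorithms for approximate pattern matching. *SODA 2025*. arXiv:2410.06808.
- **[KNW26]** T. Kociumaka, J. Nogler, and P. Wellnitz. The communication complexity of pattern matching with edits revisited. *CPM 2026*, LIPIcs 369, article 26. arXiv:2604.15601.
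- **[Koc26]** T. Kociumaka. Pattern matching with edits in $\tilde O(n+k^3\cdot n/m)$ time. arXiv:2611.37493, 2026.
- **[KPS21]** T. Kociumaka, E. Porat, and T. Starikovskaya. Small-space and streaming pattern matching with $k$ edits. *FOCS 2021*. arXiv:2106.06037.
- **[LV89]** G. M. Landau and U. Vishkin. Fast parallel and serial approximate string matching. *Journal of Algorithms*, 1989.
- **[Sel80]** P. H. Sellers. The theory and computation of evolutionary distances: Pattern recognition. *Journal of Algorithms*, 1980.
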